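\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\title[Freeness and the Haagerup property]{Freeness and the Haagerup property of random triangular groups at density $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random group, free group, Haagerup property, Kazhdan's property, sharp threshold}

\begin{document}

\begin{abstract}
We prove that the binomial random triangular group $\Gamma(n,p)$ ceases to be free at the sharp threshold $p=c_*/n^2$, where $c_*=0.1023\ldots$ is explicit. We also show that the range in which $\Gamma(n,p)$ is neither free nor Kazhdan contains a further transition. For $p\le 11/(24n^2)$ the group a.a.s.\ has the Haagerup property, whereas for $p\ge 2/n^2$ a.a.s.\ most of its generators lie in a subgroup with property (T).
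\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a set of $n$ generators, and put each cyclically reduced word of length three over $S\cup S^{-1}$ into a set $R$ independently with probability $p=p(n)$. The group $\Gamma(n,p)=\langle S|R\rangle$ is the binomial version of \.Zuk's random triangular group. An event holds a.a.s.\ if its probability tends to $1$ as $n\to\infty$. The \emph{degree} $\deg(s)$ of a generator is the number of occurrences of $s^{\pm1}$ in $R$. For $p=c/n^2$ there are about $8cn$ relations, and the degrees are asymptotically Poisson with mean $24c$.

By \cite{Z} and \cite{KK}, the passage from free groups to groups with property (T) takes place at $p=n^{-2+o(1)}$, that is, at density $1/3$. Antoniuk, \L uczak and \'Swi\c atkowski \cite{ALS} found three phases at this density. Their proofs show that a.a.s.\ $\Gamma(n,p)$ is free for $p\le c/n^2$ with $c<1/48$, is neither free nor Kazhdan for $3/n^2\le p\le \log n/(25n^2)$, and has property (T) for $p\ge C\log n/n^2$. The last statement was later extended to actions on Banach spaces \cite{DrM,LS}. Related questions for $\ell$-gonal groups and random $2$-complexes are studied in \cite{CM} and \cite{N}. We also recall an announced manuscript on the freeness of $\Gamma(n,p)$ by Antoniuk, \L uczak, Prytu\l a, Przytycki and Zalewski, which we have not seen.

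We close the gap between the first two phases and show that the middle phase splits further. Put
$$c_*=\frac1{24}\min_{y>0}\frac{y}{(1-e^{-y})^2}=0.1023\ldots$$
A group has the \emph{Haagerup property} if it acts metrically properly by affine isometries on a Hilbert space. In such a group every subgroup with property (T) is finite. Our results are as follows.

\begin{theorem}\label{th:1}
Let $\eps>0$.
\begin{enumerate}
\item[(i)] If $p\le (c_*-\eps)/n^2$, then a.a.s.\ $\Gamma(n,p)$ is free.
\item[(ii)] If $(c_*+\eps)/n^2\le p\le n^{-3/2-\eps}$, then a.a.s.\ $\Gamma(n,p)$ is not free.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:2}
If $p\le 11/(24n^2)$, then a.a.s.\ $\Gamma(n,p)$ has the Haagerup property.
\end{theorem}

\begin{theorem}\label{th:3}
If $p\ge 2/n^2$, then a.a.s.\ some set of at least $0.99n$ generators generates a subgroup of $\Gamma(n,p)$ with property (T). If moreover $p\le n^{-7/4}$, then a.a.s.\ this subgroup is infinite, and so $\Gamma(n,p)$ does not have the Haagerup property.
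\end{theorem}

Thus freeness is lost at mean degree $2.455\ldots$, and the Haagerup property at a mean degree between $11$ and $48$. We expect the second transition to be sharp as well, but we do not prove this.

\section{Proof of Theorem \ref{th:1}}

The \emph{core} of a family of words is its largest subfamily in which no generator occurs exactly once. Let $U(n,m)$ be a list of $m$ independent uniformly random words of length three, not necessarily reduced. We use the following result (see \cite{M} and, for this model, \cite[Theorem 2.3]{DM}).

\begin{theorem}[Molloy; Dembo, Montanari]\label{th:core}
If $d<24c_*$, then a.a.s.\ the core of $U(n,\lfloor dn/3\rfloor)$ is empty.
\end{theorem}

For $m=O(n)$, the words of $U(n,m)$ are distinct and cyclically reduced with probability bounded away from zero. Conditioned on this, they form a uniformly random set of $m$ relations. As $|R|$ is concentrated, monotone a.a.s.\ statements pass from $U(n,m)$ to $R$.

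\begin{proof}[Proof of Theorem \ref{th:1}(i)]
By Theorem \ref{th:core}, a.a.s.\ the core of $R$ is empty. So, as long as any relation remains, some generator occurs exactly once. Deleting it together with its relation does not change the group, and in the end no relations are left.
\end{proof}

A nonempty core does not by itself prevent freeness. We shall prune the core until its link is well connected, and then find a one-ended subgroup. The next lemma makes the pruning possible. Its proof uses the exponential clocks of Janson and Luczak \cite{JL}.

\begin{lemma}\label{l:res}
For every $c>c_*$ there is $\delta>0$ such that for $p\ge c/n^2$ a.a.s.\ the core of $R\setminus F$ is nonempty for all $F$ with $|F|\le\delta n$.
\end{lemma}

\begin{proof}
Fix $24c_*<d<24c$ and let $m=\lfloor dn/3\rfloor$. It suffices to show that the core of $U(n,m)$ is empty with probability $e^{-\Omega(n)}$. For small $\delta$ the lemma then follows by a union bound over the $m$-element sublists of $U(n,m+\lceil\delta n\rceil)$.

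Throw $3m$ balls into $n$ bins, and give the balls independent exponential clocks of mean one. We split the balls into triples as follows. At time $0$, and whenever a triple is completed, remove a ball which is alone in its bin. If balls remain but none is alone, declare \emph{failure} and remove any ball. The next two remaining balls whose clocks ring are removed as they ring, and complete the triple. The resulting partition is uniform, so this generates $U(n,m)$ up to signs and order. If the core is empty, there is no failure.

Choose $y>0$ with $d>y/(1-e^{-y})^2$, and $a$ with $y^{3/2}d^{-1/2}<a<y(1-e^{-y})$. Let $t=\log(d/y)$. The time at which the number of balls drops below $an$ is a sum of independent exponential variables with rates $3j-1$ and $3j-2$, where $an/3+O(1)\le j\le m$. Its mean tends to $\frac23\log(d/a)<t$. By Chernoff's bound, with probability $1-e^{-\Omega(n)}$ fewer than $an$ balls remain at time $t$.

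Now consider the balls which ring after time $t$ and share a bin with another such ball. If there is no failure, none of them is removed by time $t$, since the first one removed would not be alone. Their expected number is $(y(1-e^{-y})+o(1))n$. By the bounded differences inequality, there are more than $an$ of them with probability $1-e^{-\Omega(n)}$. Hence failure has probability $1-e^{-\Omega(n)}$.
\end{proof}

Let $I$ be the bipartite multigraph on $S\cup R$ with one edge for each occurrence of a generator in a relation. Let $L$ be the \emph{link graph} on $S\cup S^{-1}$, in which a relation $xyz$ gives the edges $\{x,y^{-1}\}$, $\{y,z^{-1}\}$, $\{z,x^{-1}\}$. The edges of $L$ at $s$, and also those at $s^{-1}$, correspond to the edges of $I$ at $s$. So a non-backtracking walk of length $k$ in $L$ gives one of length $2k$ in $I$.

\begin{lemma}\label{l:sparse}
There is $\gamma>0$ such that for $p\le3/n^2$ and $g=\lfloor\gamma\log n\rfloor$ a.a.s.
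\begin{enumerate}
\item[(a)] each connected subgraph of $I$ with at most $100g$ vertices has at most one cycle;
\item[(b)] at most $\sqrt n$ relations lie on cycles of $I$ of length at most $10g$;
\item[(c)] the maximum degree of a generator is $o(\log n)$;
\item[(d)] only $o(n)$ relations lie within distance $7$ in $I$ of any set of at most $3n/g$ generators.
\end{enumerate}
\end{lemma}

\begin{proof}
The expected number of copies in $I$ of a bipartite graph with $k$ vertices and $l$ edges is at most $C^kn^{k-l}$, for an absolute constant $C$. Choose $\gamma$ so that $C^{100g}\le n^{1/4}$. A connected graph with two cycles contains a path with two additional edges, and there are $O(k^4)$ such graphs on $k$ vertices. Markov's inequality now gives (a) and (b), while (c) is a binomial tail bound. The number $b_s$ of relations within distance $7$ of $s$ has bounded second moment, by comparison with a branching process. So a.a.s.\ $\sum_s b_s^2\le n\sqrt g$, and the Cauchy--Schwarz inequality gives (d).
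\end{proof}

Assume (a). Call a cycle $O$ of $I$ \emph{short} if its length is at most $10g$. Let $\bar O$ be the subgraph formed by all edges at the relations of $O$. It consists of $O$ and one pendant edge at each relation. The generators in these subgraphs are called \emph{exceptional}. From (a) we get:
\begin{itemize}
\item[$(*)$] The graphs $\bar O$ are disjoint. No non-backtracking walk of length between $1$ and $10g$ joins two of them, or one to itself, without using their edges.
\end{itemize}

A \emph{block complex} is obtained from a finite bouquet of circles by attaching finitely many simplices of dimension at least two, called \emph{blocks}, along their $1$-skeleta, edges going to edges. The vertices of its link are the ends of the edges. Two of them are adjacent if they belong to a common corner of a block. By a cycle in the link we mean a cycle in the incidence multigraph of link vertices and corners, and its length is the number of its corners. The least such length is the \emph{girth} of the complex. The presentation complex of $\langle S|R\rangle$ is a block complex with link $L$.

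\begin{lemma}\label{l:sys}
The universal cover $X$ of a block complex of girth at least $7$ is a flag simplicial complex in which each triangle lies in exactly one block. Its $1$-skeleton is hyperbolic. If all vertices of a simplex $\tau$ are at distance $k\ge1$ from a vertex $o$, then the vertices at distance $k-1$ from $o$ which are adjacent to all of $\tau$ form a nonempty simplex.
\end{lemma}

\begin{proof}
Make all blocks regular Euclidean simplices of side $1$. The link then consists of spherical simplices glued at vertices, and has no closed geodesic shorter than $7\pi/3$. So $X$ is CAT(0) \cite[Chapter II.5]{BH}. Edges are geodesics, hence the $1$-skeleton is a simple graph. Two blocks share at most an edge, as the link has no cycle of length $2$. Three pairwise adjacent vertices span a geodesic triangle with angles at most $\pi/3$, so they lie in a block. Since the link has no cycle of length $3$, larger cliques also lie in blocks. Thus $X$ is flag and $7$-systolic. The other assertions are Theorem 2.1 and the projection lemma of Section 7 of \cite{JS}.
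\end{proof}

\begin{lemma}\label{l:Y}
If Lemma \ref{l:sparse}(a) holds, then $\langle S|R\rangle=\pi_1(Y)$ for a block complex $Y$ of girth greater than $g$, constructed below.
\end{lemma}

\begin{proof}
The graph $L$ has no loops. A cycle of length $k\le g$ in $L$ gives a closed non-backtracking walk in $I$. By (a) this walk winds around a short cycle $O$, and it does so once, as no edge of $L$ is repeated. So the $k$ corresponding triangles form a cone over a $k$-gon, whose $k$ spokes and $k$ rim edges are the $2k$ distinct generators of $\bar O$.

Replace these triangles by one \emph{new} block, spanned by the $k+1$ vertices of the cone, and add a new loop for each diagonal. For $k=2$ this identifies the two rim edges. The group is unchanged, since both the old and the new relations just express each edge other than a spoke through two spokes. Doing this for all cycles of length at most $g$ gives $Y$.

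Suppose that the link of $Y$ has a cycle of length at most $g$. It must visit an end of an edge of a new block, for otherwise its triangles would have been replaced. Each link vertex lies in at most one new corner. So the cycle contains a stretch of old corners between two such visits, contrary to $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}(ii)]
For $3/n^2\le p\le n^{-3/2-\eps}$ the presentation complex is a.a.s.\ aspherical \cite[Section 3]{ALS}. The group then has Euler characteristic $1-n+|R|>1$ and is not free. So let $p\le3/n^2$, and assume the conclusions of Lemmas \ref{l:res} and \ref{l:sparse}.

Call a set of vertices of the link of $Y$ \emph{small} if it induces a connected graph of diameter at most $3$. Delete from $R$ the $o(n)$ relations containing exceptional generators, and let $R'$ be the core of the rest. Let $L(R')$ be the subgraph of the link formed by the corners of $R'$. Its minimum degree is at least two. As long as possible, repeat the following round. Choose a component $C$ of $L(R')$ and a small set $D$ such that $C\setminus D$ has at least two components. Delete from $R'$ all relations containing a generator with an end in $D$, and pass to the core.

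Each component $Q$ of $C\setminus D$ either contains a cycle or sends at least two edges to $D$. In both cases the link has a cycle of length at most $|Q|+4$, so $|Q|\ge g-3$. To count the rounds, keep a partition of $S\cup S^{-1}$, initially trivial, such that every component of $L(R')$ lies in one part. In each round split the part containing $C$ into one component $Q$ and the remainder. Both have at least $g-3$ elements, so there are at most $2n/(g-3)$ rounds.

The generators with an end in $D$ lie within distance $6$ in $I$ of a single generator, or of the set of exceptional generators. By (b) and (d), only $o(n)$ relations are deleted in all, apart from passing to cores. By Lemma \ref{l:res}, the final set $R'$ is nonempty.

The rest is a Morse-type argument in the spirit of \cite{BMM}. Let $X$ be the universal cover of $Y$. Call the lifts of the triangles of $R'$, and their edges, \emph{good}. A good edge lies in at least two good triangles, and no good triangle lies in a clique of size four. Define a graph $\mathcal G$ whose vertices are the pairs $(x,C)$, with $x$ a vertex of $X$ and $C$ a component of $L(R')$. A good edge $xy$ joins $(x,C)$ to $(y,C')$, where $C$ and $C'$ contain its two ends. The sides of a good triangle form a triangle in $\mathcal G$. The group acts on $\mathcal G$ freely with finite quotient. We claim that every component of $\mathcal G$ has exactly one end.

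Define height as the distance in $X$ from a fixed vertex. Lemma \ref{l:sys} has two consequences.

First, a good edge with both ends at height $k\ge1$ lies in a good triangle whose third vertex has height $k+1$. Indeed, a third vertex at height $k$, or two of them at height $k-1$, would put a good triangle in a clique of size four.

Second, if $x$ has height $k\ge 1$, then its neighbours of height at most $k$ form a small set. This is because the lower ones form a clique, and each of the others is adjacent to one of them. By the choice of $R'$, the higher neighbours of any vertex $(x,C)$ are therefore connected to each other by horizontal edges of $\mathcal G$.

Suppose that a component of $\mathcal G$ is finite, and let $(x,C)$ be a highest vertex in it. By the first fact all its neighbours are lower, so they form a clique with $x$. There are at least three of them, so a good triangle lies in a clique of size four. Hence all components are infinite.

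Now colour the vertices of $\mathcal G$ with two colours so that finitely many edges are bichromatic. Suppose that none of these edges reaches above height $k\ge1$. By the first fact, no horizontal edge at height $k$ is bichromatic. By the second, the higher neighbours of each vertex at height $k-1$ all have the same colour. Give the vertex that colour. Now no bichromatic edge reaches above height $k-1$. Continuing, we remove all bichromatic edges by recolouring finitely many vertices. So no component has two or more ends, which proves the claim.

The stabilizer of a component is thus a finitely generated one-ended subgroup of $\Gamma(n,p)$. Free groups have no such subgroups.
\end{proof}

\section{Proof of Theorem \ref{th:2}}

The Haagerup property of random groups and of triangle complexes is commonly proved by means of walls \cite{OW,A}. We build the Hilbert space directly, from a positive definite matrix on the link.

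Let $Y$ be a block complex of girth at least $9$. Assign a number $\rho_e\ge0$ to each edge $e$, with $\rho_e=0$ if $e$ lies in a block of dimension greater than two. For an end $u$ of $e$ put $\rho_u=\rho_e$, and let
$$J=\frac12\begin{pmatrix}1&\sqrt3\\ \sqrt3&-1\end{pmatrix},\qquad D_u=\diag(1,-\rho_u).$$
Let $\tilde L$ be the universal cover of the link, taken componentwise. Each of its components is a tree of cliques. For a geodesic $u_0,\dots,u_j$ in $\tilde L$ with $j\ge 1$ put
$$K(u_0,u_j)=\langle JD_{u_{j-1}}J\cdots D_{u_1}Je_1,e_1\rangle .$$
Put also $K(u,u)=1$, and $K=0$ between different components. This symmetric kernel is a damped, inhomogeneous version of the covariance of a Gaussian wave on a tree (cf.\ \cite{CGHV}). It equals $1/2$ on adjacent pairs. As $J^2$ is the identity, we have
\begin{equation}\label{rec}
K(z,x)=\tfrac12(1+\rho_w)K(z,w)-\rho_wK(z,u)
\end{equation}
whenever the geodesic from $z$ to $x$ ends with $u,w,x$. If it ends with $w,x$, and either $z=w$ or $\rho_w=0$, then \eqref{rec} holds for every neighbour $u$ of $w$. By the girth assumption, $K$ is also defined on pairs at distance at most $4$ in the link itself.

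Theorem \ref{th:2} rests on three lemmas. Below, $d_e$ is the number of corners containing a given end of $e$.

\begin{lemma}\label{l:glue}
Suppose that some positive definite matrix $G$, indexed by the vertices of the link, agrees with $K$ on all pairs at distance at most $4$. Then $\pi_1(Y)$ has the Haagerup property.
\end{lemma}

\begin{lemma}\label{l:compl}
For all $0<\kappa<1<\lambda$ there is a constant $C$ with the following property. Suppose that
\begin{equation}\label{temp}
(d_e-1)\rho_e\le\kappa,\qquad \sum_{u'\in\tilde L}\lambda^{\dist(u,u')}K(u,u')^2<\infty
\end{equation}
for all edges $e$ and all $u\in\tilde L$. Let $\Delta\ge1$ bound all $d_e$, and let $\beta$ bound the sizes of balls of radius $4$ in the link. If the girth is at least $C(\Delta+\log\beta)$, then a matrix $G$ as in Lemma \ref{l:glue} exists.
\end{lemma}

\begin{lemma}\label{l:rand}
There are constants $0<\kappa<1<\lambda$ such that for $p\le11/(24n^2)$ a.a.s.\ the complex $Y$ of Lemma \ref{l:Y} admits numbers $\rho_e$ satisfying \eqref{temp}.
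\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:2}]
By Lemmas \ref{l:sparse} and \ref{l:Y}, a.a.s.\ $Y$ has girth greater than $g$, each corner has at most $g$ vertices, and $\Delta=o(\log n)$. Hence $\log\beta=O(\log\log n)$, and the three lemmas apply.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:glue}]
Let $\Gamma=\pi_1(Y)$ and let $X$ be the universal cover. Write $[vuw]$ for the block containing a triangle $vuw$.

A \emph{system} assigns, $\Gamma$-equivariantly, finite-dimensional Euclidean spaces $H_v$, $H_e$, $H_\sigma$ to the vertices, edges and blocks of $X$. It includes isometric embeddings $H_\sigma\to H_e$ for $e\subset\sigma$ and $H_e\to H_v$ for $v\in e$, such that the composite $H_\sigma\to H_v$ does not depend on $e$. Put $E(e,\sigma)=H_e\ominus H_\sigma$. We require:
\begin{itemize}
\item[(M)] For adjacent $v,u$, the subspaces $H_{vu}$ and $E(vw,[vuw])$ of $H_v$, where $w$ runs over the common neighbours of $v$ and $u$, are mutually orthogonal.
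\end{itemize}
This defines spaces $N(v,u)$ by the orthogonal decomposition
\begin{equation}\label{dec}
H_v=H_{vu}\oplus\bigoplus_wE(vw,[vuw])\oplus N(v,u).
\end{equation}

\emph{The initial system.} Let $H_v$ consist of the real functions of sum zero on the set formed by $v$ and its neighbours. Give its basis $f(u)=\delta_u-\delta_v$ the Gram matrix $G$. Let $H_\sigma$ consist of the functions of sum zero on $\sigma$, and $H_e$ of those on the union of $e$ and the blocks containing $e$. On $H_e$ we have $\|\delta_w-\delta_{w'}\|^2=1$ for adjacent $w,w'$, and $\|\delta_w-\delta_{w'}\|^2=\frac32(1+\rho_e)$ for other distinct $w,w'$. So both ends of $e$ induce the same inner product on $H_e$, and likewise for $H_\sigma$.

To check (M), let $w$ be a neighbour of $u$ in the link of $v$, and let $\sigma=[vuw]$. For each neighbour $x\notin\sigma$ of $w$ in this link put
$$\zeta_x=f(x)-\tfrac12(1+\rho_w)f(w)+\rho_wf(u).$$
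By \eqref{rec}, $\zeta_x\perp f(z)$ for every $z$ within distance $2$ of $u$ in the link, except possibly the neighbours of $w$ outside $\sigma$. Thus the vectors $\zeta_x$ span $E(vw,\sigma)$. They are orthogonal to $H_{vu}$ and to the corresponding vectors for any other $w$. This is (M).

\emph{Enlarging a system.} Given a system, put
\begin{equation}\label{big}
H'_v=H_v\oplus\bigoplus_{uw}E(uw,[vuw])\oplus\bigoplus_uN(u,v),
\end{equation}
where $uw$ and $u$ run over the edges and vertices of the link of $v$. By \eqref{dec} with $u$ and $v$ exchanged, $H_u$ embeds in $H'_v$ for every neighbour $u$ of $v$. For adjacent $u,w$ these embeddings agree on $H_{uw}$. If $T$ is a set of neighbours of $v$, then $H_v+\sum_{u\in T}H_u$ is the sum of $H_v$ and those summands of \eqref{big} whose index meets $T$.

For adjacent $y,z$ among $v$ and its neighbours we have
\begin{equation}\label{perp}
(H_y\ominus H_{yz})\perp H_z\quad\text{in }H'_v.
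\end{equation}
This is clear if one of them is $v$. Otherwise $H_y\ominus H_{yz}$ and $H_z\ominus H_{yz}$ use different summands outside $H_v$. Their parts inside $H_v$ are $E(vy,[vyz])$ and $E(vz,[vyz])$, which are orthogonal by (M).

Next let $y,z$ be non-adjacent common neighbours of the ends of an edge $vu$, and let $\xi\in H_y$, $\eta\in H_z$. Again these vectors use different summands outside $H_v$. By (M), $\langle\xi,\eta\rangle$ is the inner product in $H_{vu}$ of their projections to $H_{[vuy]}$ and $H_{[vuz]}$. So it is the same in $H'_v$ as in $H'_u$.

Define $H'_\sigma$ as the span of the $H_y$ with $y\in\sigma$. Define $H'_{vu}$ as the span of $H_v$, $H_u$ and the $H_y$ for all common neighbours $y$. By the last two paragraphs, the inner products on these spans do not depend on the vertex of $\sigma$, or of $vu$, at which we compute them.

The new spaces satisfy (M). Indeed, work in the link of $v$, and let $\sigma=[vuw]$. The space $H'_{vw}\ominus H'_\sigma$ consists of the summands indexed by the neighbours $x\notin\sigma$ of $w$, and by the edges $xx'$ from these to vertices $x'\notin\sigma$. The link has no cycles of length at most $5$. So none of these indices contains $u$ or a neighbour of $u$, and none arises from two different $w$.

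\emph{The action.} Iterating, we obtain an increasing sequence of systems $H^0,H^1,\dots$, where $H^0$ is the initial one. For $v\in e$ and $v\in\sigma$ we have $H^k_v\subset H^{k+1}_e$ and $H_v^k\subset H^{k+1}_\sigma$. So in the direct limit all the embeddings are onto, and the resulting identifications along edges have trivial holonomy around triangles. Since $X$ is simply connected, they identify all the limit spaces with one inner product space $\mathcal H$, on which $\Gamma$ acts orthogonally. In it $H_v^{j+k}$ is the span of the $H_u^j$ with $\dist(u,v)\le k$.

The vectors $\delta_u-\delta_v\in H^0_{uv}$ sum to zero around triangles. So there are points $x_v\in\mathcal H$ with $x_u-x_v=\delta_u-\delta_v$ for all edges. The group acts on $\mathcal H$, and on its completion, by affine isometries with $\gamma x_v=x_{\gamma v}$.

The points $x_v$ are affinely independent. To see this, note that any real function $\phi$ on the vertices gives compatible linear functionals on the spaces of $H^0$. By \eqref{big}, compatible functionals extend summand by summand to the next system. In the limit we get a linear functional on $\mathcal H$ sending $x_u-x_v$ to $\phi(u)-\phi(v)$.

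\emph{Properness.} Fix a vertex $v$, and let $\pi(w)$ be the set of neighbours of $w$ which are closer to $v$ than $w$ is. We claim that if $\dist(v,w)=k+1$, then for every $j$ the orthogonal projection $P$ onto $H_v^{j+k}$ satisfies
\begin{equation}\label{proj}
PH_w^j\subset\sum_{y\in\pi(w)}H_y^j .
\end{equation}
This is trivial for $k=0$. For $k\geq1$ choose $u\in\pi(w)$. By induction, $P$ maps $H_u^{j+1}$ into $U=\sum_{x\in\pi(u)}H_x^{j+1}$, which is a subspace of $H_v^{j+k}$. So on $H_u^{j+1}$ it agrees with the projection onto $U$. By \eqref{perp}, it also agrees there with the projection onto
$$U_0=\sum_{x\in\pi(u)}H_{ux}^{j+1}=H_u^j+\sum_{y\in T}H_y^j.$$
Here $T$ consists of the neighbours of $u$ equal or adjacent to a member of $\pi(u)$. They lie within distance $k$ of $v$, so $w\notin T$. In the decomposition \eqref{big} of $H_u^{j+1}$, the projection of $H_w^j$ to $U_0$ is the sum of $H^j_{wu}$ and the summands indexed by edges $wy$ with $y\in T$. Each such $y$ belongs to $\pi(w)$, which proves \eqref{proj}.

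Let $\dist(v,z)=l$, and let $\Lambda_k$ be the set of vertices at distance $k$ from $v$ and $l-k$ from $z$. Let $y_k$ be the orthogonal projection of $x_z$ to $x_v+H_v^k$, so that $y_l=x_z$. By \eqref{proj} with $j=0$ and downward induction, $y_k$ lies in the affine span $A_k$ of the points $x_u$ with $\dist(u,\Lambda_k)\le1$.

By affine independence $A_k\cap A_{k+3}=\emptyset$, so these finite-dimensional spaces are at positive distance. By hyperbolicity the diameter of $\Lambda_k\cup\Lambda_{k+3}$ is bounded independently of $z$ and $k$. Thus only finitely many pairs $(A_k,A_{k+3})$ occur up to the action of $\Gamma$, and $\|y_{k+3}-y_k\|\ge\eta$ for some fixed $\eta>0$. The vectors $y_0-x_v$ and $y_{k+1}-y_k$ are mutually orthogonal, whence
$$\|x_z-x_v\|^2\ge\eta^2\lfloor l/3\rfloor .$$
So the action is proper.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:compl}]
We treat each component of the link separately. Turn $\tilde L$ into a tree $\mathcal T$ as follows. Corners with two vertices become edges, and each larger corner becomes a star with a new centre. Then $\dist\le\dist_{\mathcal T}\le2\dist$.

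We first write $K$ as a product of strict contractions. For $u\in\tilde L$ take a Euclidean space $V_u$ with a unit vector $\phi_u$, and with a unit vector $\nu_{uw}\perp\phi_u$ for each two-vertex corner $uw$. By \eqref{temp} we may require $\langle\nu_{uw},\nu_{uw'}\rangle=-\rho_u/\kappa$ for $w\ne w'$. Let $i_{uw}\colon\mathbb R^2\to V_u$ send $e_1,e_2$ to $\phi_u,\nu_{uw}$, and put
$$J_\kappa=\diag(1,\sqrt\kappa)\,J\diag(1,\sqrt\kappa),\qquad T_{uw}=i_{uw}J_\kappa i_{wu}^*.$$
Since $J$ is orthogonal and $Je_1\ne\pm e_1$, we have $\|J_\kappa\|<1$. For a centre $h$ adjacent to $u$, let $V_h=\mathbb R$, $T_{uh}1=\phi_u/\sqrt2$ and $T_{hu}=T_{uh}^*$. We have $i_{uw}^*i_{uw'}=\diag(1,-\rho_u/\kappa)$, and $\rho$ vanishes next to centres. Therefore
$$K(u,u')=\langle\phi_u,T\cdots T\phi_{u'}\rangle,$$
with the product taken along the path in $\mathcal T$.

Any kernel given in this way by contractions $T_{xy}=T_{yx}^*$ on a tree is positive semidefinite (cf.\ \cite{B}). Indeed, root the tree and embed the spaces isometrically in a common space one at a time. Given the embedding $j_x$ of $V_x$, use for a child $y$ the map $\xi\mapsto j_xT_{xy}\xi\oplus(1-T_{xy}^*T_{xy})^{1/2}\xi$, with a new orthogonal summand. Then $j_x^*j_z$ is the product along the path from $x$ to $z$.

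Let $\alpha=\max(\|J_\kappa\|,2^{-1/2},\lambda^{-1/4})<1$. The operators $T_{xy}/\alpha$ are contractions, so $K'=\alpha^{-\dist_{\mathcal T}}K$ is positive semidefinite. Its rows are square summable by \eqref{temp}. Thus it defines a positive symmetric operator on the finitely supported functions in $\ell^2(\tilde L)$. The square root $F$ of its Friedrichs extension commutes with deck transformations. With $F_y(u)=\langle F\delta_u,\delta_y\rangle$ we have $K'(u,u')=\sum_yF_y(u)F_y(u')$.

We now cut the functions $F_y$ into bounded pieces. Let $r$ be the least integer with $2\beta\alpha^r<(1-\alpha)^\Delta$. For large $C$ the girth exceeds $2r+8$. Root $\mathcal T$ at $y$ and keep each edge independently with probability $\alpha$. From each cluster discard the vertices more than $r$ levels below its top vertex, and call what remains a \emph{piece}. Put
$$K_r(u,u')=\sum_yF_y(u)F_y(u')\,\Pr\nolimits_y(u,u'\text{ lie in one piece}).$$
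Two vertices lie in one cluster with probability $\alpha^{\dist_{\mathcal T}(u,u')}$, and each vertex is discarded with probability at most $\alpha^r$. As $K'(u,u)=1$, the Cauchy--Schwarz inequality gives $|K_r-K|\le2\alpha^r$. Also $K_r$ vanishes at distances greater than $2r$.

Define a matrix on the link by $G_0(u,u')=\sum_\gamma K_r(\tilde u,\gamma\tilde u')$, where $\tilde u,\tilde u'$ are lifts and $\gamma$ runs over the deck group. Let $\psi_{y,Q}$ be the push-forward to the link of the restriction of $F_y$ to a piece $Q$. Then
$$G_0=\sum_y\E_y\sum_Q\psi_{y,Q}\psi_{y,Q}^{\,T},$$
where $y$ runs over representatives of the orbits. A vertex is isolated with probability at least $(1-\alpha)^\Delta$. So the one-point pieces alone show that all eigenvalues of $G_0$ are at least $(1-\alpha)^\Delta$.

On pairs at distance at most $4$ we have $G_0=K_r$, by the girth bound. Replace these entries by those of $K$. The perturbation has norm at most $2\beta\alpha^r$, so the resulting matrix $G$ is positive definite.
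\end{proof}

It remains to verify \eqref{temp} for the random complex. Its degrees are unbounded, so the decay of $K$ can only beat the growth of $\tilde L$ on average.

\begin{proof}[Proof of Lemma \ref{l:rand}]
Put $\rho(k)=\kappa/\max(12,k)$ and $M(k)=J\diag(1,-\rho(k))$. Consider the Galton--Watson tree with Poisson offspring of mean $11$. Give a vertex of generation $j$ the weight $\|M(k_{j-1})\cdots M(k_0)\|^2$, where $k_0,\dots,k_{j-1}$ are the offspring numbers of its ancestors. Let $Z_j$ be the total weight of generation $j$.

\emph{The first moment.} The form
$$\Phi(x,y)=11.0575\,x^2-3.065\sqrt3\,xy+0.7125\,y^2$$
is positive definite, and substitution gives
$$\Phi\big(M(k)(x,y)\big)=x^2-3.64\sqrt3\,\rho(k)xy+10.77\,\rho(k)^2y^2.$$
Let $k$ be Poisson with mean $11$, and for the moment let $\kappa=1$. Summing the series we get
$$b_1=\E\,k\rho(k)=0.8422\ldots,\qquad b_2=\E\,k\rho(k)^2=0.0655\ldots$$
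The difference $\Phi(x,y)-\E\,k\,\Phi(M(k)(x,y))$ equals
$$0.0575\,x^2+\sqrt3\,(3.64b_1-3.065)xy+(0.7125-10.77b_2)y^2.$$
The middle coefficient is less than $0.007$ in absolute value and the last exceeds $0.005$, so this form is positive definite. Fix $\kappa<1$ for which this remains true. Iterating, we obtain $\E Z_j\le C_0\theta_0^j$ for some $\theta_0<1$ and $C_0$.

We also have $\|M(k)M(k')\|\le\|\diag(1,\frac1{12})J\diag(1,\frac1{12})\|<1$. After increasing $C_0$ and $\theta_0<1$, every single weight in generation $j$ is thus at most $C_0\theta_0^j$. Fix $\theta$ with $\max(\theta_0,1/4)<\theta<1$.

\emph{Higher moments.} We claim that $\E Z_j^q=O(\theta^{qj})$ for every fixed integer $q\ge1$. We have $Z_{r+j}\le\sum_xw_xZ_j^{(x)}$, where $w_x$ are the weights in generation $r$ and the $Z_j^{(x)}$ are independent copies of $Z_j$, independent of these weights. Fix $r$ so large that
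$$\E\sum_xw_x^q\le(C_0\theta_0^r)^q\le\theta^{qr}/2.$$
Expand the $q$-th power, and treat the terms whose indices are not all equal by induction on $q$. As $\E Z_r^q<\infty$, this gives $\E Z_{r+j}^q\le\frac12\theta^{qr}\E Z_j^q+O(\theta^{qj})$. The claim follows.

\emph{Walks in the link.} Couple $R$ with a set $R^+\supseteq R$ chosen with probability $p^+=11/(24n^2)$. In the rest of the proof $I$, $L$, degrees, short cycles and exceptional generators refer to $R^+$, while $Y$ is built from $R$. Put $\rho=0$ on exceptional generators and on new loops, and call their ends exceptional. For the other generators put $\rho_s=\rho(\deg(s)-1)$. The first condition in \eqref{temp} holds.

Give a walk $u_0,\dots,u_j$ the weight $\|JD_{u_{j-1}}\cdots JD_{u_1}\|^2$, which is $1$ for $j\le1$. The weight of a geodesic bounds $K(u_0,u_j)^2$, and weights are submultiplicative under concatenation. Let $W_j(u)$ be the total weight of the non-backtracking walks of length $j$ in $L$ which start at $u$ and have no exceptional inner vertex. We show that for every $\eps>0$ a.a.s.
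\begin{equation}\label{W}
W_j(u)\le n^\eps\theta^j\quad\text{for all $u$ and all $j\le g$.}
\end{equation}

For $j\le1$ this follows from Lemma \ref{l:sparse}(c). For $j\ge2$ expand $W_j(u)^q$ as a sum over $q$-tuples of walks. The relations containing the inner generators of such a tuple, with all their edges, form a connected subgraph of $I$ of radius at most $2j$. It is a tree, since otherwise it would contain a short cycle and some inner generator would be exceptional. So the tuple has a \emph{pattern}, which determines its weight. The pattern consists of a rooted tree formed by $q$ labelled paths, with $l\le qg$ edges, and of the number $i_x$ of further relations at each inner vertex $x$.

Each edge of the pattern is realized by a word with a marked occurrence of a given generator. There are at most $24n^2$ choices, each present with probability $p^+$. The further relations at different inner vertices come from disjoint sets of $24n^2-O(n\log n)$ words. Hence a pattern with all $i_x\le\log n$ has in expectation at most
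$$(1+o(1))\,11^l\prod_xe^{-11}\frac{11^{i_x}}{i_x!}$$
realizations. Without the factor $1+o(1)$, this is its expected number of realizations in the Galton--Watson tree. So, on the event that all degrees are at most $\log n$, the $q$-th moment of $W_j(u)$ is at most twice that of a sum of Poisson$(11)$ many independent copies of $Z_{j-1}$. This is $O(\theta^{qj})$. Markov's inequality with $q>2/\eps$ and a union bound give \eqref{W}.

\emph{Conclusion.} Consider the geodesics of length $g$ in $\tilde L$ from a given vertex. Split each at its first and last exceptional vertex, if it has any. The two outer parts are counted by \eqref{W}, with a factor $2$ for a possibly identified starting vertex. By $(*)$ the middle part stays in a single $\bar O$, or in the block which replaced it.

In a new block the middle part has length at most one, with at most $g$ choices for each length. In $\bar O$ there are at most four choices for each length $i$. Each has weight at most $16\cdot4^{-i}$, since $\rho=0$ along it. So the total weight of our geodesics is $O(g^3)n^{2\eps}\theta^g$. For small $\eps$ and large $n$ this is at most $\theta^{g/2}$. Cutting longer geodesics into segments of length $g$, we see that the series in \eqref{temp} converges for $\lambda=\theta^{-1/4}$.
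\end{proof}

\section{Proof of Theorem \ref{th:3}}

At constant mean degree the link is disconnected, so \.Zuk's criterion does not apply to it. We repeat the computation behind that criterion with a different quadratic form. We need two known results. The first is \cite[Theorem 6.1]{S}, combined with the fact that reduced cohomology classes have harmonic representatives. The second is the feasibility of the dual witness constructed in \cite[Section 5]{FM}.

\begin{theorem}[Shalom]\label{th:sh}
If a group generated by a finite set $S'$ does not have property (T), then some unitary representation of it has a nonzero $1$-cocycle $b$ with $\sum_{s\in S'}(b(s)+b(s^{-1}))=0$.
\end{theorem}

\begin{theorem}[Fan, Montanari]\label{th:fm}
Let $d>1$, $t=d^{-1/2}$ and $\delta>0$. A.a.s.\ the adjacency matrix $A$ and the degree matrix $D$ of $G(N,d/N)$ satisfy
\begin{equation}\label{bethe}
t\langle Af,f\rangle\le(1+\delta-t^2)\|f\|^2+t^2\langle Df,f\rangle
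\end{equation}
for all functions $f$ of sum zero.
\end{theorem}

Inequality \eqref{bethe} extends coordinatewise to functions with values in a Hilbert space. Until the last paragraph of this section, let $p=2/n^2$. As in \cite{Z} and \cite{ALS}, write $L=L_1\cup L_2\cup L_3$, where $L_i$ contains the $i$-th edge of every relation. Those papers compare each $L_i$ with a random graph. We gain a factor of two by taking the graphs in pairs.

\begin{lemma}\label{l:pair}
For $i\ne j$, the graph $L_i\cup L_j$ can be coupled with $G(2n,32/(2n))$ so that a.a.s., after a relabelling of vertices, they differ in at most $n^{2/3}$ edges.
\end{lemma}

\begin{proof}
By cyclic symmetry we consider $L_1\cup L_2$. Changing a bounded expected number of relations, we may assume that each of the $(2n)^3$ words is taken an independent Poisson$(p)$ number of times. Direct the two edges of $xyz$ from $y^{-1}$ to $x$ and from $y$ to $z^{-1}$. Given the out-degrees, the heads of all edges are independent and uniform. The vertices $s$ and $s^{-1}$ have the same out-degree. It is Poisson with mean $16$, independently for different $s$.

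If instead all $2n$ out-degrees are independent, we obtain $G(2n,32/(2n))$, up to a bounded expected number of edges. In both models the number of vertices of out-degree $k$ has the same mean, and its standard deviations sum over $k$ to $O(\sqrt n)$. So a.a.s.\ some bijection matches the out-degrees of all but $n^{3/5}$ vertices. Use corresponding heads at the matched vertices. Since a.a.s.\ all out-degrees are at most $\log n$, the lemma follows.
\end{proof}

For $B\subset S$, let $h_B(s)$ be the number of occurrences of $s^{\pm1}$ in relations which contain a generator from $B$.

\begin{lemma}\label{l:B}
A.a.s.\ every set $B_0$ of at most $6n^{2/3}$ generators is contained in a set $B$ with $|B|\le n/100$ such that $\deg(s)-3.1h_B(s)\ge25.5$ for all $s\notin B$.
\end{lemma}

\begin{proof}
Start with $B=B_0$ and, while possible, add a generator with $\deg(s)\le25+3.2h_B(s)$. When this stops, the required inequality holds. For $h_B(s)\ge5$ this is immediate, and for $h_B(s)\le4$ it follows from $\deg(s)\ge26+3h_B(s)$.

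Suppose that $|B|$ reaches $k=\lfloor n/100\rfloor$. Let $N_j$ count the relations with exactly $j$ letters from $B\cup B^{-1}$ at that moment. Such a relation contributes at most $j-1$ to the values of $h_B$ used when generators were added. Summing over $B$ and using Lemma \ref{l:sparse}(c) for $B_0$, we get
\begin{equation}\label{N}
N_1-1.2N_2-3.4N_3\le25k+o(n).
\end{equation}
For a fixed set $B$ of size $k$, the $N_j$ are independent binomial variables with means asymptotic to $47.0448k$, $0.4752k$ and $0.0016k$. Chernoff's bound with parameter $0.6$ shows that \eqref{N} has probability at most $e^{(\mu+o(1))k}$, where
\begin{multline*}
\mu=15-47.0448(1-e^{-0.6})+0.4752(e^{0.72}-1)\\+0.0016(e^{2.04}-1)<-5.7.
\end{multline*}
There are at most $(en/k)^k\le e^{5.61k}$ sets $B$, so a.a.s.\ none satisfies \eqref{N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Apply Lemma \ref{l:pair} to the three pairs, and let $B_0$ consist of the generators at the ends of the edges where the coupled graphs differ. Take $B$ from Lemma \ref{l:B}, and put $S'=S\setminus B$. Let $\Gamma'$ be presented by $S'$ and the relations which use only generators from $S'$.

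Suppose that $\Gamma'$ does not have property (T), and take $b$ from Theorem \ref{th:sh}. Put $f(x)=b(x^{-1})$ for $x\in S'\cup S'^{-1}$, and $f=0$ elsewhere. Then $f$ has sum zero. Write $\ell_x=\|f(x)\|^2$, so that $\ell_x=\ell_{x^{-1}}$.

For a relation $xyz$ of $\Gamma'$ we have $\|f(x)-f(y^{-1})\|=\|b(xy)\|=\|b(z)\|$. Hence the edge $\{x,y^{-1}\}$ contributes $\ell_x+\ell_y-\ell_z$ to $\langle A(L)f,f\rangle$, and the three edges together contribute $\ell_x+\ell_y+\ell_z$. Any other relation has at most one edge with a nonzero contribution, and contributes at least $-(\ell_x+\ell_y+\ell_z)$. Therefore
$$\langle A(L)f,f\rangle\ge\sum_{s\in S'}\ell_s\big(\deg(s)-2h_B(s)\big).$$

Since $f$ vanishes on $B_0\cup B_0^{-1}$, inequality \eqref{bethe} holds for $f$ on each graph $L_i\cup L_j$, with $t=32^{-1/2}$ and $\delta=0.001$. Adding the three inequalities and dividing by two, we get
$$t\langle A(L)f,f\rangle\le\sum_{s\in S'}\ell_s\big(3(1+\delta-t^2)+2t^2\deg(s)\big).$$
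Combining the last two estimates and dividing by $t-2t^2=0.11427\ldots$ yields
$$\sum_{s\in S'}\ell_s\big(\deg(s)-3.1h_B(s)-25.46\big)\le0.$$
By Lemma \ref{l:B} all the coefficients are positive. So $b=0$, a contradiction.

Thus a.a.s.\ $\Gamma'$ has property (T). So does its image in $\Gamma(n,2/n^2)$, and hence its image in the quotient $\Gamma(n,p)$ for any $p\ge2/n^2$. For $p\le n^{-7/4}$, a.a.s.\ $\Gamma(n,p)$ is torsion free and all its generators are nontrivial \cite[Section 3]{ALS}. In this range the image is therefore infinite.
\end{proof}

\end{document}
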